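# Tensor Rank and Binary Rank Parameterized by the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *rank* of a three-dimensional tensor is the least number of rank-one tensors that sum to it. The *binary rank* of a 0/1 matrix is the least number of all-ones submatrices that partition its ones. On inputs of length $L$, one can decide whether either rank is at most $r$ in $2^{O(r^2)}\cdot L^{O(1)}$ time (for tensors, over finite fields, $\mathbb R$ and $\mathbb C$). In the known lower bounds, the exponent is only linear in $r$.

We show that the square is necessary. Unless 3-SAT with $m$ clauses can be solved in $2^{O(m^{1-\delta})}$ time for some $\delta>0$, there is no $2^{O(r^{2-\varepsilon})}\cdot L^{O(1)}$-time algorithm for

- tensor rank over any field, or
- binary rank.

Over fields with at least ten elements, the tensors in our reduction have three slices. Their rank is therefore NP-hard to compute, which answers a question of Koiran. We also prove that binary rank has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Both reductions adapt the bucketing technique that Foucaud et al. developed for metric graph problems.

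## 1 Introduction

This article concerns two problems that ask to write an array as a short sum of rank-one pieces. Tensor rank measures the number of multiplications needed to evaluate a bilinear map, and underlies fast matrix multiplication and the CP decomposition in data analysis. Binary rank is the biclique partition number of a bipartite graph, and its logarithm is the unambiguous communication complexity.

> **Tensor Rank** over a field $\mathbb F$
> **Input:** A tensor $T\in\mathbb F^{n_1}\otimes\mathbb F^{n_2}\otimes\mathbb F^{n_3}$ and an integer $r$.
> **Question:** Is $T=\sum_{t=1}^r u_t\otimes v_t\otimes w_t$ for some vectors $u_t,v_t,w_t$ over $\mathbb F$?

> **Binary Rank**
> **Input:** A matrix $M\in\{0,1\}^{n_1\times n_2}$ and an integer $r$.
> **Question:** Is $M=UV$ over the integers for some $U\in\{0,1\}^{n_1\times r}$ and $V\in\{0,1\}^{r\times n_2}$?

We call $n_1$ the number of *slices* of $T$, and write $L$ for the input length. Both problems have been known to be NP-hard since the early 1990s [12, 16]. The following upper bounds in terms of $r$ are also known (see Section 5).

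**Theorem 1.** *Binary Rank, and Tensor Rank over a fixed finite field or over $\mathbb R$ or $\mathbb C$ with rational input, can be solved in $2^{O(r^2)}\cdot L^{O(1)}$ time. Binary Rank has a kernel with at most $2^r$ rows and $2^r$ columns.*

The known reductions from 3-SAT produce a rank at least linear in the size of the formula. They leave room for $2^{O(r)}\cdot L^{O(1)}$-time algorithms. We close this gap under the Satisfiability Hypothesis (SH), which says that 3-SAT with $m$ clauses has no $2^{O(m^{1-\delta})}$-time algorithm for any $\delta>0$.

**Theorem 2.** *Unless SH fails, for no $\varepsilon>0$ is there a $2^{O(r^{2-\varepsilon})}\cdot L^{O(1)}$-time algorithm for*

- *Tensor Rank over any field $\mathbb F$, even with three slices if $|\mathbb F|\ge10$, and with at most twelve slices otherwise, or*
- *Binary Rank.*

Our reductions run in polynomial time. The rank of a tensor with two slices over a large enough field can be read off its Kronecker normal form [15]. Koiran [17] pointed out that the complexity for a constant number of slices was unknown, and asked whether three or four slices suffice for NP-hardness. Our reduction shows that three suffice, in particular over $\mathbb Q$, $\mathbb R$ and $\mathbb C$.

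We also show that the kernel in Theorem 1 is essentially optimal.

**Theorem 3.** *Binary Rank has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. It has no kernel of size $2^{o(r)}$ unless unsatisfiability of 3-CNF formulas with $m$ clauses has nondeterministic circuits of size $2^{O(\sqrt m)}$.*

Our starting point is the lower bound of Foucaud, Galby, Khazaliya, Li, Mc Inerney, Sharma and Tale [11] for Metric Dimension and Geodetic Set parameterized by vertex cover. They split $N$ variables into $\sqrt N$ *buckets*, and let a single solution vertex carry the assignment of a whole bucket. All buckets reach the clauses through the same $O(\sqrt N)$ *portal* vertices. A *validation* mechanism prevents one bucket from answering for another.

We let a single rank-one summand carry a whole bucket. For Binary Rank, the portals become columns, and the construction stays close to theirs. For Tensor Rank, more has to change. A tensor of rank $r$ compresses to $r^3$ entries, so we cannot list all assignments of a bucket as they do, and we cannot even afford one independent slice per clause. Instead, the buckets are the rows of an unknown matrix, and the portals are its columns. All clauses are checked at once by a few matrix products, and a progression-free set provides the validation.

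**Related Work.** Håstad's reduction [12] has rank linear in the size of the formula, and extends to $\mathbb R$ and $\mathbb C$ [13]. Shitov [26] and Schaefer and Štefankovič [25] showed that Tensor Rank is equivalent to solving polynomial systems over the field. Their reductions, like Derksen's reduction from matrix completion [8], spend one slice and one unit of rank on each scalar unknown. Song, Woodruff and Zhong [28] gave a low-rank approximation algorithm with exponent quadratic in $r$, and a $2^{\Omega(r^{1-o(1)})}$ lower bound under the Exponential Time Hypothesis (ETH). Yang [31] improved exhaustive search over finite fields, with an exponent that remains quadratic in the worst case.

The kernel for Binary Rank is due to Fleischner, Mujuni, Paulusma and Szeider [10], and the algorithm to Chandran, Issac and Karrenbauer [5]. The doubly exponential time bound and the kernel lower bound in [5] concern the covering variant, where submatrices may overlap. Feldmann, Issac and Rai [9] asked whether a sparsity argument could speed up the algorithm of [5]. Kumar, Panigrahy, Rahimi and Woodruff [19] approximate the least error $\|M-UV\|_F$ within a constant factor in $2^{O(r^2\log r)}\cdot L^{O(1)}$ time. Any multiplicative approximation recognizes error zero, so the square is necessary there too, under SH for randomized algorithms.

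## 2 Preliminaries

We write $[a]=\{1,\dots,a\}$, and logarithms are binary. The standard basis vectors are $e_x$, and the matrix units are $E_{ab}$. For vectors $x,y$, the entrywise product is $x\odot y$. For a permutation $\pi$ of the coordinates, $x^\pi_p=x_{\pi(p)}$. A tensor $T\in U\otimes\mathbb F^{\mathcal X}\otimes\mathbb F^{\mathcal Y}$ is viewed as a matrix with entries $T_{xy}\in U$. It has $\dim U$ slices.

**Satisfiability.** In a 3-CNF formula, every clause has exactly three literals, with repetitions allowed, and there are $m\ge2$ clauses. SH goes back to Stearns and Hunt [29] and is also called Almost-ETH. It is weaker than ETH, and is not contradicted by the recently announced refutation of ETH [22]; see [21].

**Progressions and routing.** We use two classical results.

**Proposition 4** (Behrend [1]). *For every $h\ge2$, one can construct in $h^{O(1)}$ time a nonempty set $G\subseteq[h]$ of size at least $h\cdot2^{-O(\sqrt{\log h})}$ in which $\gamma+\gamma'=2\gamma''$ implies $\gamma=\gamma'=\gamma''$.*

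**Proposition 5** (Beneš, Waksman [2]). *Every permutation of $\{0,1\}^\ell$ is a composition of $2\ell-1$ permutations, each of which alters only one fixed coordinate. These can be found in $2^{O(\ell)}$ time.*

**Kernels.** A *kernel* of size $f(r)$ is a polynomial-time algorithm that returns an equivalent instance of at most $f(r)$ bits. An *OR-reduction* from a language $A$ to a problem $\Pi$ maps, in polynomial time, a list of strings to one instance of $\Pi$. That instance must be positive exactly when some string in the list belongs to $A$.

**Proposition 6.**

1. [3] *Suppose an OR-reduction from an NP-hard language to $\Pi$ maps $t$ strings of length at most $N$ to an instance with parameter $(N+\log t)^{O(1)}$. Then $\Pi$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*
2. [7] *Suppose an OR-reduction from $A$ maps $N$ strings of length at most $N$ to an instance of $O(N)$ bits. Then $A\in\mathsf{coNP/poly}$.*

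## 3 Tensor Rank: Lower Bound Regarding the Rank

Fix a field $\mathbb F$. Let $\mathbb K\supseteq\mathbb F$ be an extension of least degree $d$ that has at least ten elements. Thus $d=1$ if $|\mathbb F|\ge10$, and $d\le4$ always. This section proves the following.

**Theorem 7.** *Given a 3-CNF formula $\psi$ with $m$ clauses, one can construct in polynomial time a tensor $T$ with $3d$ slices and an integer*
$$r=\sqrt m\cdot2^{O((\log m)^{2/3})}$$
*such that $\psi$ is satisfiable if and only if $T$ has rank at most $r$ over $\mathbb F$. The other two dimensions of $T$ are at most $r$, and its entries lie in a fixed finite subset of $\mathbb F$.*

Since $r=m^{1/2+o(1)}$, a $2^{O(r^{2-\varepsilon})}\cdot L^{O(1)}$-time algorithm with $0<\varepsilon<1$ would decide $\psi$ in $2^{m^{1-\varepsilon/2+o(1)}}$ time. This gives the first item of Theorem 2.

**Corollary 8.** *Tensor Rank over $\mathbb F$ with $3d$ slices is NP-hard. Unless SH fails, it has no $2^{O(r^{2-\varepsilon})}\cdot L^{O(1)}$-time algorithm for any $\varepsilon>0$.*

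### 3.1 Preliminary Tools

#### 3.1.1 Buckets as Rows of a Matrix

A *matrix system* of order $s$ and size $g$ has $g$ unknown $s\times s$ matrices $V_1,\dots,V_g$ and at most $g$ equations. Each equation has one of the forms
$$V_b=W,\qquad V_a+V_b=V_c,\qquad V_aV_b=V_c,$$
where $W$ is a given matrix with entries in $\{-1,0,1\}$.

We encode $\psi$ by $m^{o(1)}$ equations of order $m^{1/2+o(1)}$. Using progression-free sets to isolate independent products inside a matrix product is an idea of Ruzsa and Szemerédi [24] and of Coppersmith and Winograd [6]. We apply it digit by digit, so that few equations are needed to move the entries into place.

**Lemma 9.** *From $\psi$, one can construct in polynomial time a matrix system of order $\sqrt m\cdot2^{O((\log m)^{2/3})}$ and size $2^{O((\log m)^{2/3})}$ that, over every field, is solvable if and only if $\psi$ is satisfiable.*

*Proof.* **Positions.** Let $h=2^{\lceil(\log m)^{2/3}\rceil}$, and take $G\subseteq[h]$ from Proposition 4. Let $q$ be the largest power of two with $q\le h|G|$. Choose a set $Q$ of $q$ triples
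$$(i,j,k)=(a,\ a+\gamma,\ a+2\gamma)\in[3h]^3,\qquad a\in[h],\ \gamma\in G,$$
and identify $Q$ with $\{0,1\}^{\log q}$. Any two coordinates of a triple determine it. Moreover, for $p,p',p''\in Q$,
$$j(p)=j(p'),\quad i(p)=i(p''),\quad k(p')=k(p'')\quad\Longrightarrow\quad p=p'=p''.\tag{1}$$
Indeed, the hypotheses give $\gamma+\gamma'=2\gamma''$ for the three gaps. So the gaps are equal, and then so are the triples.

Let $\eta$ be the least integer with $q^\eta\ge3m$, and put $s=(3h)^\eta$. The set of *positions* is $P=Q^\eta=\{0,1\}^{\eta\log q}$. Applying $i,j,k$ to each digit gives maps $i,j,k\colon P\to[3h]^\eta$ that still satisfy (1). We store a vector $x$ indexed by $P$ in the $s\times s$ matrix
$$\langle x\rangle=\sum_{p\in P}x_pE_{i(p),j(p)}.$$

**Operations.** Call a linear map on $3h\times3h$ matrices *simple* if it sends $q$ matrix units to matrix units and all others to zero. A Kronecker product of $\eta$ simple maps can be applied to an unknown using $O(q\eta)$ equations and new unknowns. To see this, write it as a composition of $\eta$ maps, each acting on one Kronecker factor. Each of these has the form
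$$V\longmapsto\sum(I\otimes E_{a'a}\otimes I)\,V\,(I\otimes E_{bb'}\otimes I),$$
where the sum ranges over the $q$ rules $E_{ab}\mapsto E_{a'b'}$ of the simple map.

Each of the following operations therefore costs $O(q\eta)$ equations.

- *Projection.* Use the rules $E_{i(p),j(p)}\mapsto E_{i(p),j(p)}$, $p\in Q$, in every factor. The image of this map is exactly the set of matrices $\langle x\rangle$.
- *Bit flip.* Let $\phi$ flip one fixed bit of every position. It acts on one digit, by a permutation $\tau$ of $Q$. Use $E_{i(p),j(p)}\mapsto E_{i(\tau p),j(\tau p)}$ in that factor and the projection rules in the others. This sends $\langle x\rangle$ to $\langle x^\phi\rangle$.
- *Entrywise product.* Apply $E_{i(p),j(p)}\mapsto E_{j(p),k(p)}$ in every factor to $\langle y\rangle$, and multiply by $\langle x\rangle$ on the left. The result is
$$\sum_{p,p'\in P:\ j(p)=j(p')}x_py_{p'}E_{i(p),k(p')}.$$
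Now apply $E_{i(p),k(p)}\mapsto E_{i(p),j(p)}$ in every factor. By (1), exactly the terms with $p=p'$ survive, and we obtain $\langle x\odot y\rangle$.

Suppose a permutation $\pi$ of $P$ alters only the bit flipped by $\phi$. If $z$ is the indicator vector of the positions that $\pi$ moves, then
$$x^\pi=z\odot x^\phi+(\mathbf 1-z)\odot x.$$
By Proposition 5, we can thus compute $\langle x^\pi\rangle$ from $\langle x\rangle$ for an arbitrary permutation $\pi$, using $O(q\eta^2\log q)$ equations.

**The formula.** Assign the $3m$ literal occurrences to distinct positions. Let $\pi$ cyclically permute the occurrences of each variable, and let $\sigma$ cyclically permute the three occurrences in each clause. Both fix the unused positions. Put $c_p=1$ if $p$ holds a positive literal, and $c_p=0$ otherwise.

The system projects an unconstrained unknown to obtain $\langle x\rangle$, computes $\langle y\rangle$ for $y=x-c$, and demands
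$$x^\pi=x,\qquad y\odot y^\sigma\odot y^{\sigma^2}=0.\tag{2}$$
(An equality of two unknowns is a sum equation with a zero summand.)

A satisfying assignment solves (2): write each variable's value at its occurrences, and zero elsewhere. Conversely, a solution of (2) gives the same field element to all occurrences of a variable, and every clause has an occurrence $p$ with $x_p=c_p$. Making a variable true exactly when its element is $1$ then satisfies $\psi$.

**Size.** We have $h\le q\le h^2$, so $\eta=O((\log m)^{1/3})$. The size of the system is $O(q\eta^2\log q)=2^{O((\log m)^{2/3})}$. Finally,
$$s^2=q^\eta\,(9h^2/q)^\eta\le3mq\cdot2^{O(\eta\sqrt{\log h})}=m\cdot2^{O((\log m)^{2/3})}.\qquad\square$$

#### 3.1.2 Merging the Equations

A *Riccati equation* has the form $A+BX+XC+XDX=0$, where all matrices are square and $X$ is the unknown. The next lemma is what keeps the number of slices constant. Its proof uses block constructions of the kind familiar from the theory of wild matrix problems.

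**Lemma 10.** *From a matrix system of order $s$ and size $g$, one can construct in polynomial time two Riccati equations of order $n=O(g^2s)$, with integer coefficients of bounded absolute value, such that over every field:*

1. *if the system is solvable, then the two equations have a common invertible solution;*
2. *if the two equations have a common solution, then the system is solvable.*

*Proof.* **Two unknowns per equation.** Add an unknown $V_0$ of format $s\times gs$. Let $R_a$ be the $gs\times s$ matrix whose $a$-th block is $I$ and whose other blocks are zero. The equations $V_0R_b-V_b=0$ for $b\in[g]$ force $V_0=(V_1|\cdots|V_g)$. The three kinds of equations can then be written as
$$V_b-W=0,\qquad V_0(R_a+R_b-R_c)=0,\qquad V_0R_aV_b-V_0R_c=0.$$
We obtain an equivalent system of $t\le2g$ equations, each of the form
$$A+BV_b+V_0C+V_0DV_b=0\quad\text{for some }b\in[g].\tag{3}$$

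**One unknown.** Partition $[(3g+1)s]$ into sets $I_0,J_0,\dots,I_g,J_g$ such that $V_a$ has format $|I_a|\times|J_a|$. Let $Y$ be an unknown of order $(3g+1)s$. Given (3), extend $A,B,C,D$ by zeros to this order, placing them at
$$I_0\times J_b,\qquad I_0\times I_b,\qquad J_0\times J_b,\qquad J_0\times I_b,$$
respectively. The $I_0\times J_b$ block of the resulting Riccati equation in $Y$ is exactly (3), with $V_a=Y[I_a,J_a]$. So a common solution of these $t$ equations solves the system.

Conversely, given a solution of the system, put $V_a$ at $I_a\times J_a$ for each $a$, and zeros elsewhere. All other blocks of the $t$ equations then vanish, so this matrix $Y$ solves them. Also $Y^2=0$, because the sets $I_a$ are disjoint from the sets $J_b$.

**Two equations.** Let $Z$ be an unknown consisting of $t\times t$ blocks of the order of $Y$, and let $N$ be the $t\times t$ nilpotent Jordan block. The first equation is
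$$(N\otimes I)Z-Z(N\otimes I)=0.$$
It forces $Z$ to be block upper triangular, with all diagonal blocks equal to one matrix $Y$. The coefficients of the second equation are block diagonal, and their $a$-th blocks are the coefficients of the $a$-th equation in $Y$. For such a $Z$, the diagonal blocks of the second equation are the $t$ equations in $Y$. Conversely, the solution $Y$ constructed above gives the solution $Z=I_t\otimes Y$, and $Z^2=0$.

Finally, substitute $Z=X-I$. This turns a Riccati equation with coefficients $(A,B,C,D)$ into one with coefficients $(A-B-C+D,\ B-D,\ C-D,\ D)$. If $Z^2=0$, then $X=I+Z$ is invertible. $\square$

#### 3.1.3 Gadget to Free a Row or a Column

The next gadget gives an entire row of unknowns for one unit of rank. It is an instance of the substitution method [14, 12]. Adjoining slices in several directions in this way appears in Shitov's work [27].

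Let $T_0\in U\otimes\mathbb F^{\mathcal X}\otimes\mathbb F^{\mathcal Y}$, where $\mathcal X$ and $\mathcal Y$ are disjoint. For each $z\in\mathcal X\cup\mathcal Y$, let $U_z\subseteq U$ be a subspace with basis $(u_{z,l})_l$. Add new columns indexed by the pairs $(x,l)$ with $x\in\mathcal X$, and new rows indexed by the pairs $(y,l)$ with $y\in\mathcal Y$. Define
$$T=T_0+\sum_{x\in\mathcal X,\,l}u_{x,l}\otimes e_x\otimes e_{(x,l)}+\sum_{y\in\mathcal Y,\,l}u_{y,l}\otimes e_{(y,l)}\otimes e_y.$$
Call $T'\in U\otimes\mathbb F^{\mathcal X}\otimes\mathbb F^{\mathcal Y}$ *admissible* if $T'_{xy}-(T_0)_{xy}\in U_x+U_y$ for all $x,y$.

**Lemma 11.** $\operatorname{rank}T=\sum_z\dim U_z+\min\{\operatorname{rank}T':T'\text{ is admissible}\}$.

*Proof.* The admissible tensors are exactly those obtained from the formula for $T$ by replacing each $e_{(x,l)}$ with a vector in $\mathbb F^{\mathcal Y}$ and each $e_{(y,l)}$ with a vector in $\mathbb F^{\mathcal X}$. Hence $T-T'$ has rank at most $\sum_z\dim U_z$ for every admissible $T'$. This proves "$\le$".

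For "$\ge$", take a shortest decomposition $T=\sum_tu_t\otimes v_t\otimes w_t$. The tensors $u_{x,l}\otimes e_x$ are linearly independent, so the restrictions of the $w_t$ to the new columns span the space of those columns. Thus some $\sum_x\dim U_x$ of the $w_t$ span a complement of $\mathbb F^{\mathcal Y}$. Project the third factor onto $\mathbb F^{\mathcal Y}$ along this complement. This removes $\sum_x\dim U_x$ summands and replaces each $e_{(x,l)}$ with a vector in $\mathbb F^{\mathcal Y}$.

The new rows are unchanged by this projection. The same argument in the second factor therefore removes $\sum_y\dim U_y$ further summands, and leaves an admissible tensor. $\square$

### 3.2 Reduction

Apply Lemmas 9 and 10 to $\psi$ to obtain two Riccati equations of order $n$. We first express them as a matrix completion problem, as was done for scalar equations in [4, 25, 26].

**The partial matrix.** Let $M$ be the $10n\times10n$ matrix
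$$M=\begin{pmatrix}M_1&0&M_{13}&M_{14}&M_{15}\\0&M_2&M_{23}&M_{24}&M_{25}\\0&0&M_3&0&0\\0&0&0&M_4&0\\0&0&0&0&M_5\end{pmatrix},\qquad M_a=\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix},\qquad M_{ab}=\begin{pmatrix}A_{ab}&-B_{ab}\\-C_{ab}&D_{ab}\end{pmatrix}.$$

- For $ab\in\{13,14,15,23\}$, the quadruple $(A_{ab},B_{ab},C_{ab},D_{ab})$ is $(0,I,-I,0)$.
- For $ab=24$ and $ab=25$, it consists of the coefficients of the first and the second Riccati equation, respectively.

Split $[10n]$ into ten consecutive *classes* of size $n$. A *completion* is a matrix that agrees with $M$ outside the ten diagonal $n\times n$ blocks.

**The tensor.** Fix distinct $\lambda_1,\dots,\lambda_{10}\in\mathbb K$, with $\lambda_a=a$ in characteristic zero. For $i$ in the $a$-th class, put $\mu_i=\lambda_a$.

- Let $U=\mathbb K^3$, viewed as an $\mathbb F$-space of dimension $3d$, and let $u^*=(1,0,0)$.
- The rows are $\mathcal X=[10n]\times\{1,2\}$, and the columns are $\mathcal Y=[10n]$.
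- To row $x=(i,c)$, attach the vector $p_x=(\lambda_c,1,\mu_i)$. To column $j$, attach $p_j=(\lambda_3,1,\mu_j)$.
- Let $T_0$ have the entry $M_{ij}u^*$ in row $(i,c)$ and column $j$.
- Obtain $T$ from $T_0$ by the gadget of Section 3.1.3, with $U_z=\mathbb Kp_z$ for every row and column $z$.

The reduction returns $T$ and $r=30nd+5n$. By Lemma 11, $\operatorname{rank}T\le r$ if and only if some admissible tensor has rank at most $5n$.

Informally, $u^*$ lies in the plane spanned by $p_{(i,c)}$ and $p_j$ exactly when $i$ and $j$ are in the same class. The gadget therefore lets us choose all $10n^2$ entries of the diagonal blocks at a cost of only $O(n)$. The danger is that a decomposition might use first factors that are not multiples of $u^*$. The two copies of each row will exclude this.

### 3.3 Correctness of the Reduction

**Lemma 12.** *Over every field, $M$ has a completion of rank at most $5n$ if and only if $\psi$ is satisfiable.*

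*Proof.* We use a standard fact, which follows by bringing $P_1$ and $P_2$ to diagonal form. The matrix $\left(\begin{smallmatrix}P_1&W\\0&P_2\end{smallmatrix}\right)$ has rank at least $\operatorname{rank}P_1+\operatorname{rank}P_2$. Equality holds exactly when $xWy=0$ for all $x$ in the left kernel of $P_1$ and all $y$ in the right kernel of $P_2$.

A completion replaces $M_a$ with $\left(\begin{smallmatrix}X_a&I\\I&X'_a\end{smallmatrix}\right)$, which has rank $n+\operatorname{rank}(I-X'_aX_a)$. If $X'_a=X_a^{-1}$, then its left kernel is spanned by the rows of $(I\ \ {-X_a})$, and its right kernel by the columns of $\binom{I}{-X_a}$.

Hence the completion has rank at most $5n$ if and only if $X'_a=X_a^{-1}$ for all $a\in[5]$ and, for all $a\in\{1,2\}$ and $b\in\{3,4,5\}$,
$$0=(I\ \ {-X_a})\,M_{ab}\binom{I}{-X_b}=A_{ab}+B_{ab}X_b+X_aC_{ab}+X_aD_{ab}X_b.$$
Four of these six conditions say that $X_1=\dots=X_5$. The other two then say that this invertible matrix solves both Riccati equations. Lemmas 9 and 10 complete the proof. $\square$

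**Lemma 13.** *If $\psi$ is satisfiable, then $\operatorname{rank}T\le r$.*

*Proof.* By Lemma 12, there is a completion $S$ over $\mathbb F$ of rank at most $5n$. The tensor with entries $T'_{(i,c),j}=S_{ij}u^*$ has rank at most $5n$. It differs from $T_0$ only where $\mu_i=\mu_j$, and only by multiples of $u^*$. At those entries, $p_{(i,c)}-p_j=(\lambda_c-\lambda_3)u^*$ is a nonzero multiple of $u^*$. So $T'$ is admissible. $\square$

The converse uses a version of Strassen's flattening [30], also known as the Koszul flattening. Kothari, Moitra and Wein [18] use such flattenings to locate the summands of generic tensors.

**Lemma 14.** *If $\operatorname{rank}T\le r$, then $\psi$ is satisfiable.*

*Proof.* Let $T'=\sum_{t=1}^{5n}u_t\otimes v_t\otimes w_t$ be admissible, where $u_t\in\mathbb K^3$. All linear algebra below is over $\mathbb K$.

For a row $x=(i,c)$ and a column $j$, the linear form $\det(p_x,\cdot\,,p_j)$ vanishes on $U_x+U_j$ and takes the value $\mu_i-\mu_j$ at $u^*$. Applying it to $T'_{xj}$ gives
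$$\Delta=\sum_{t=1}^{5n}H_t,\quad\text{where}\quad\Delta_{xj}=(\mu_i-\mu_j)M_{ij},\quad(H_t)_{xj}=\det(p_x,u_t,p_j)\,v_t(x)\,w_t(j).\tag{4}$$

The square matrix $((\mu_i-\mu_j)M_{ij})_{i,j}$ is block upper triangular. Its five diagonal blocks are the invertible matrices $(\lambda_{2a-1}-\lambda_{2a})\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Hence $\operatorname{rank}\Delta=10n$.

Each $H_t$ has rank at most two, since the bilinear form $\det(\cdot\,,u_t,\cdot)$ does. The column space of $\Delta$ lies in the sum of the $5n$ column spaces of the $H_t$. By comparing dimensions, every $H_t$ has rank exactly two, and its column space lies in that of $\Delta$. In particular, *every vector in the column space of $H_t$ has equal entries at $(i,1)$ and $(i,2)$, for all $i$.*

We claim that $u_t\in\mathbb Ku^*$ for every $t$. Suppose not. Then the linear forms vanishing at $u_t$ have a basis $f,f'$ with $f(u^*)=1$ and $f'(u^*)=0$. The form $\det(\cdot\,,u_t,\cdot)$ is a nonzero alternating form on the plane $\mathbb K^3/\mathbb Ku_t$. So, for some $\kappa\ne0$,
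$$\det(p,u_t,p')=\kappa\,\bigl(f(p)f'(p')-f'(p)f(p')\bigr).$$
Thus every column of $H_t$ is a combination of the two vectors
$$\alpha(x)=f(p_x)\,v_t(x),\qquad\alpha'(x)=f'(p_x)\,v_t(x).$$
As $H_t$ has rank two, $\alpha$ and $\alpha'$ form a basis of its column space.

Fix $i$. Since $p_{(i,1)}-p_{(i,2)}=(\lambda_1-\lambda_2)u^*$, we have $f'(p_{(i,1)})=f'(p_{(i,2)})$. If this value is zero, then $\alpha'$ vanishes at both rows. If it is nonzero, then $\alpha'(i,1)=\alpha'(i,2)$ gives $v_t(i,1)=v_t(i,2)$. Now $\alpha(i,1)=\alpha(i,2)$ gives $(\lambda_1-\lambda_2)v_t(i,1)=0$, so again $\alpha'$ vanishes at both rows. Hence $\alpha'=0$, a contradiction. This proves the claim.

Write $u_t=\beta_tu^*$, and define $S_{ij}=\sum_t\beta_t\,v_t(i,1)\,w_t(j)$. This matrix has rank at most $5n$. By (4), $(\mu_i-\mu_j)S_{ij}=(\mu_i-\mu_j)M_{ij}$ for all $i,j$, so $S$ is a completion over $\mathbb K$. By Lemma 12, $\psi$ is satisfiable. $\square$

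*Proof of Theorem 7.* Lemmas 13 and 14 give the equivalence. By Lemmas 9 and 10, the construction takes polynomial time and $r=O(n)=O(g^2s)=\sqrt m\cdot2^{O((\log m)^{2/3})}$. The tensor has $20n+10nd\le r$ rows and $10n+20nd\le r$ columns. Choose the bases of $U$ and of the spaces $\mathbb Kp_z$ using one fixed basis of $\mathbb K$ over $\mathbb F$. The entries of $M$ are bounded integers and there are only thirty distinct vectors $p_z$, so the entries of $T$ lie in a fixed finite set. $\square$

## 4 Binary Rank: Lower Bounds Regarding the Rank

For Binary Rank, a single reduction gives both the time bound and the kernel bounds.

**Theorem 15.** *Given $t$ formulas in 3-CNF with at most $m$ clauses each, one can construct in polynomial time an instance $(M,r)$ of Binary Rank, with $r=O(\sqrt m+\log t)$, that is positive if and only if some formula is satisfiable.*

Taking $t=1$ gives the second item of Theorem 2.

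*Proof of Theorem 3.* The first statement follows from Theorem 15 and Proposition 6(1). For the second, let $A$ consist of the satisfiable 3-CNF formulas, padded so that a formula with $m$ clauses has length at least $2^{\sqrt m}$. Given $N$ strings of length at most $N$, replace the malformed ones with a fixed unsatisfiable formula and apply Theorem 15. Then $r=O(\log N)$, so a kernel of size $2^{o(r)}$ returns $O(N)$ bits. By Proposition 6(2), $A\in\mathsf{coNP/poly}$. Removing the padding gives the stated circuits. $\square$

### 4.1 Reduction

We identify each row of a 0/1 matrix with the set of columns in which it has a one. The binary rank is at most $r$ exactly when there is a *basis* of at most $r$ nonempty sets such that every row is a disjoint union of members of the basis.

**The formula.** By repeating formulas, assume $t=2^\ell$ and index them by $\{0,1\}^\ell$. Assume that they all use the same $3m$ variables. We build one formula $\varphi$, using the partition into three parts from [20, 11].

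- Make three copies $x^1,x^2,x^3$ of each variable $x$. Add the clauses $x^1\to x^2$, $x^2\to x^3$ and $x^3\to x^1$.
- Add $\ell$ selector variables.
- For each clause of the formula with index $y$, replace the variable of its $\delta$-th literal with the $\delta$-th copy. Then append the $\ell$ selector literals that are false under $y$.

The formula $\varphi$ is satisfiable if and only if some input formula is. Its variables form four *parts*: the three sets of copies, and the selectors.

Let $b=\max\{\lceil\sqrt{3m}\rceil,\ell\}$. After adding dummy variables, arrange each part $\delta\in[4]$ into $b$ buckets $\{x^\delta_{i,j}:j\in[b]\}$, $i\in[b]$, with all selectors in one bucket. Every clause meets at most one bucket of each part.

**The columns.**

- For each bucket, there is a *validation column* $v^\delta_i$.
- For each part, there is a *portal* $P^\delta=\{a^\delta_{j,0},a^\delta_{j,1},c^\delta_j:j\in[b]\}$.
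- There are *literal columns* $p^\delta_{j,e}$ for $\delta\in[4]$, $j\in[b]$, $e\in\{0,1\}$, and one column $z$.

Let $\mathcal F$ be the family of the following $24b$ sets, three for each $(\delta,j,e)$:
$$F^\delta_{j,e}=\{a^\delta_{j,1-e},\,c^\delta_j\},\qquad\widehat F^\delta_{j,e}=F^\delta_{j,e}\cup\{p^\delta_{j,e},\,z\},\qquad\{p^\delta_{j,e}\}.$$
For each $F\in\mathcal F$, add nine more columns, arranged as a $3\times3$ grid $\Gamma_F$. Let $\Gamma$ be the union of these grids.

**The rows.**

- For each $F\in\mathcal F$, there are six *grid rows*. They are the three horizontal and three vertical lines of $\Gamma_F$, except that $F$ is added to the first vertical line.
- For each bucket, there is a *bucket row* $\Gamma\cup\{v^\delta_i\}\cup P^\delta$.
- For each clause, there is a *clause row*. It consists of $\Gamma\cup\{z\}$, the set $\{v^\delta_i\}\cup P^\delta$ for each bucket $(\delta,i)$ that the clause meets, and the column $p^\delta_{j,e}$ for each of its literals "$x^\delta_{i,j}=e$".

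The reduction returns this matrix $M$ and $r=6|\mathcal F|+4b=148b$.

### 4.2 Correctness of the Reduction

**Lemma 16.** *If $\varphi$ is satisfiable, then $M$ has a basis of size $r$.*

*Proof.* Fix a satisfying assignment, and let $e(\delta,i,j)$ be the value of $x^\delta_{i,j}$. The basis consists of all grid rows and, for each bucket, the set
$$Y^\delta_i=\{v^\delta_i\}\cup\{a^\delta_{j,e(\delta,i,j)}:j\in[b]\}.$$
The horizontal grid rows of $F$ partition $\Gamma_F$, and the vertical ones partition $\Gamma_F\cup F$. So it suffices to partition each bucket row and each clause row, with $\Gamma$ removed, into sets $Y^\delta_i$ and members of $\mathcal F$.

The set $\{v^\delta_i\}\cup P^\delta$ is partitioned by $Y^\delta_i$ and the sets $F^\delta_{j,e(\delta,i,j)}$, $j\in[b]$. This handles the bucket rows. For a clause row, use this partition for each bucket that the clause meets. Choose a true literal "$x^\delta_{i,j}=e$" and replace $F^\delta_{j,e}$ with $\widehat F^\delta_{j,e}$. Cover the remaining literal columns by singletons. $\square$

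**Lemma 17.** *If $M$ has a basis of size at most $r$, then $\varphi$ is satisfiable.*

*Proof.* Fix such a basis, and a partition of every row into members. For $F\in\mathcal F$, let $\mathcal B_F$ be the set of members that meet $\Gamma_F$ and are used in a grid row of $F$. These members avoid the other grids and all validation columns.

Let each member of $\mathcal B_F$ divide one unit of charge equally among the grid rows of $F$ that use it. A member used in more than one of them is used in exactly two, and meets $\Gamma_F$ in a single column. So a grid row receives charge $1$ if one member covers its whole line, and at least $3/2$ otherwise. Therefore $|\mathcal B_F|\ge6$, with equality only if each of the six rows uses exactly one member of $\mathcal B_F$.

Let $Y^\delta_i$ be the member that covers $v^\delta_i$ in its bucket row. These $4b$ members are distinct and lie in no $\mathcal B_F$. Since $r=6|\mathcal F|+4b$, every $\mathcal B_F$ has size six and there are no other members. A grid row of $F$ can then use only members of $\mathcal B_F$, so it is itself a member. Thus the basis consists exactly of the grid rows and the sets $Y^\delta_i$.

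Set $x^\delta_{i,j}=1$ if and only if $a^\delta_{j,1}\in Y^\delta_i$. Consider a clause row. No bucket row contains $z$, so $z$ is covered by the grid row containing some $\widehat F^\delta_{j,e}$. Then $p^\delta_{j,e}$ lies in the clause row. Hence the clause has a literal "$x^\delta_{i,j}=e$", where $i$ is the only bucket of part $\delta$ that it meets.

The column $v^\delta_i$ must be covered by $Y^\delta_i$. By disjointness, $a^\delta_{j,1-e}\notin Y^\delta_i$.

Now consider the column $a^\delta_{j,e}$. Every grid row containing it also contains $c^\delta_j$, which is already covered. Every set $Y^{\delta'}_{i'}\ne Y^\delta_i$ containing it has $\delta'=\delta$ and $i'\ne i$, so its validation column lies outside the clause row. Therefore $a^\delta_{j,e}\in Y^\delta_i$.

It follows that $x^\delta_{i,j}=e$, and the clause is satisfied. $\square$

*Proof of Theorem 15.* Lemmas 16 and 17 give the equivalence. The matrix has $O(b)$ columns and $O(b+tm)$ rows, and $r=148b=O(\sqrt m+\log t)$. $\square$

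## 5 Algorithms for the Rank Parameterization

We recall why Theorem 1 holds. Nothing in this section is new.

**Tensor Rank.** In any of the three directions, deleting a slice that is a linear combination of the parallel slices preserves the rank. Once no such slice remains, the rank is at least each of the three dimensions. So we either reject or reach a tensor of format at most $r\times r\times r$, whose decomposition has at most $3r^2$ unknown entries.

Over a fixed finite field, we try all values. Over $\mathbb R$ or $\mathbb C$, summing the squared absolute errors gives one polynomial equation of degree six in at most $6r^2$ real unknowns. Renegar's algorithm [23] decides an equation of bounded degree in $N$ real unknowns in $2^{O(N)}\cdot L^{O(1)}$ time.

**Binary Rank.** Deleting repeated rows and columns preserves the binary rank, and a positive instance then has at most $2^r$ of each [10]. The algorithm of [5] runs in $2^{2r^2+r\log r+r}\cdot L^{O(1)}$ time.

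## 6 Conclusion

Under SH, the optimal dependence on the rank is $2^{r^{2\pm o(1)}}$ for Binary Rank, and for Tensor Rank over finite fields, $\mathbb R$ and $\mathbb C$. By Lemma 12, minimum-rank completion of an $n\times n$ matrix also has no $2^{O(n^{2-\varepsilon})}$-time algorithm under SH, even when the missing entries form ten diagonal blocks.

Two questions about tensors remain. First, the reduction for Binary Rank achieves $r=O(\sqrt m)$, while Theorem 7 loses a factor $2^{O((\log m)^{2/3})}$. Can this factor be removed? Second, over fields with fewer than ten elements we use between six and twelve slices. Are three enough there as well?
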